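\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\wT}{\widetilde T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Liftable envelopes of self-similar groups and\\ finitely presented subgroups of scale groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

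\begin{document}
\maketitle

\begin{abstract}
Grigorchuk and Savchuk constructed scale groups from ascending HNN extensions of liftable self-similar groups. We remove the liftability hypothesis. Every finitely generated self-similar group $G$ of degree $d$ embeds into a finitely generated liftable regular branch group of any degree $q\geq d$, whose HNN extension is dense in a scale group acting 2-transitively on the punctured boundary. This extension is finitely presented if $G$ is contracting or finitely presented, and for $q>d$ it is amenable exactly when $G$ is. We deduce that every finitely generated amenable contracting group of prime degree $p$ embeds into a finitely presented amenable group of dilations of $\Q_p$. We also extend the original construction to all self-replicating groups, give self-replicating groups that are not liftable, and show that the Gupta-Sidki 3-group is liftable.
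\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with groups that act faithfully on the $(d+1)$-regular tree $\wT_{d+1}$, fix an end $\omega$, and are transitive on vertices. The closure of such a group in $\Aut(\wT_{d+1})_\omega$ is a \emph{scale group} in the sense of Willis~\cite{Wil}, who related these locally compact groups to self-replicating groups of automorphisms of the rooted tree $T_d$. For a prime $p$, the group $\Aut(\wT_{p+1})_\omega$ is the group $\D(\Q_p)$ of dilations of the $p$-adic field~\cite[Theorem~A]{GS}. We ask which self-similar groups occur inside finitely presented, and preferably amenable, groups of this kind.

The known approach rests on an algebraic hypothesis. A self-similar group $G$ is \emph{liftable} if the projection $\St_G(x)\to G$ at some vertex $x$ of the first level has a homomorphic right inverse $\sigma$. The main theorem of Grigorchuk and Savchuk~\cite[Theorem~B]{GS} embeds the ascending HNN extension $G*_\sigma$ of such a group into $\Aut(\wT_{d+1})_\omega$. The image is vertex transitive if $G$ is transitive on the first level, and a vertex stabilizer splits over $G$. For the first Grigorchuk group and the Basilica group the extensions are finitely presented and amenable, and their closures are 2-transitive on the punctured boundary $\partial\wT_3\setminus\{\omega\}$~\cite[Theorem~C]{GS}.

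The idea originates in~\cite{Gri}. An earlier embedding theorem for weakly branch groups with a lifting, including a sufficient condition for finite presentability, was given by Bartholdi~\cite[Theorem~2.5]{Bar02}. More recently, Malik and Savchuk~\cite{MS} found liftings for a family of multi-EGS groups. All these results start from a lifting of the given group.

Our main result requires neither a lifting nor any transitivity.

\begin{theoremx}\label{thmx:main}
Let $G$ be a finitely generated self-similar group acting on $T_d$, and let $q\geq d$. Then $G$ embeds into a finitely generated regular branch group $B<\Aut(T_q)$ that has a lifting $\sigma$, for which $\widetilde B=B*_\sigma$ has the following properties.
\begin{itemize}
\item[(i)] The group $\widetilde B$ embeds into $\Aut(\wT_{q+1})_\omega$ as a vertex transitive subgroup, and a vertex stabilizer splits over $B$. The closure is a scale group that acts 2-transitively on the punctured boundary.
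\item[(ii)] If $G$ is contracting or finitely presented, then $\widetilde B$ is finitely presented. More generally, this holds if $G$ has a finite recursive presentation (Definition~\ref{def:rec}).
\item[(iii)] If $q>d$, then $\widetilde B$ is amenable if and only if $G$ is amenable.
\end{itemize}
\end{theoremx}

Thus the conclusion of~\cite[Theorem~C]{GS}, obtained there for two groups, holds for a finitely presented overgroup of every finitely generated contracting group on the binary tree. We have not proved (iii) for $q=d$. A variant of the construction does preserve amenability on the original tree, at the price of a second orbit of vertices.

\begin{corollaryx}\label{corx:amen}
Let $G$ be a finitely generated amenable contracting group acting on $T_d$. Then $G$ embeds into a finitely presented amenable subgroup of $\Aut(\wT_{d+1})_\omega$ with two orbits of vertices. In particular, if $d=p$ is prime, then $G$ embeds into a finitely presented amenable subgroup of $\D(\Q_p)$.
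\end{corollaryx}

This applies to all groups generated by bounded automata~\cite{BKN,Nek05}. It also applies to the iterated monodromy group of every post-critically finite rational function whose Julia set is not the whole sphere~\cite{MNZ}. To our knowledge, even the existence of a finitely presented amenable overgroup for every finitely generated amenable contracting group is new.

Theorem~\ref{thmx:main} enlarges $G$, and hence the scale group. The next result stays inside the scale group $W(G)$ that Willis attaches to the closure of $G$. The \emph{local group} of a subgroup of $\Aut(\wT_{d+1})_\omega$ is the group induced by the stabilizer of the base vertex $\Lambda$ on the rooted tree below $\Lambda$.

\begin{theoremx}\label{thmx:own}
Let $G$ be a self-replicating group acting on $T_d$.
\begin{itemize}
\item[(i)] There is a group $L$ mapping onto $G$, with an injective endomorphism $\sigma$, such that $L*_\sigma$ embeds into $W(G)$ as a dense vertex transitive subgroup with local group $G$. The group $L$ needs no more generators than $G$ and satisfies the same laws. If $G$ is liftable, one can take $L=G$. Conversely, if a subgroup of $W(G)$ has all its sections in $G$ and its stabilizer of $\Lambda$ splits over the local group $G$, then $G$ is liftable.
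\item[(ii)] Let $G$ be finitely generated and regular branch over $K$, and let $\lambda(k)=(k,1,\ldots,1)$ for $k\in K$. Then $K*_\lambda$ embeds into $W(G)$ as a vertex transitive subgroup whose local group has finite index in $G$. It is finitely presented if $G$ has a finite recursive presentation. The converse holds if $G$ is generated by a finite automaton.
\end{itemize}
\end{theoremx}

Part (i) is an elementary extension of the argument in~\cite{GS}, while part (ii) supplies the finite presentation in Theorem~\ref{thmx:main}. Our last result shows that liftability is a real restriction. It settles two problems left open in~\cite[Question~4.2 and Section~5.4]{GS}.

\begin{theoremx}\label{thmx:ex}
There is a self-replicating non-liftable group generated by a 3-state automaton over a 2-letter alphabet. There is also a finitely generated contracting regular branch group that is not liftable. The Gupta-Sidki 3-group is liftable.
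\end{theoremx}

Section~\ref{sec:pre} fixes notation and introduces recursive presentations. Theorem~\ref{thmx:own} is proved in Section~\ref{sec:hnn}. In Section~\ref{sec:env} we construct $B$, prove Theorem~\ref{thmx:main} and Corollary~\ref{corx:amen}, and compare the construction with earlier ones. The examples are in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

\subsection{Rooted trees and self-similar groups}

Let $X=\{0,\ldots,d-1\}$ with $d\geq2$. The vertices of $T_d=T(X)$ are the finite words over $X$, and its boundary consists of the infinite words, called \emph{rays}. All groups act on the left, and $H'$ is the commutator subgroup of $H$. An automorphism $g$ induces a permutation $\epsilon_g$ of $X$ and has \emph{sections} $g|_v$, which satisfy
\begin{equation}\label{eq:sec}
g(vw)=g(v)\,g|_v(w),\qquad (gh)|_v=g|_{h(v)}\,h|_v .
\end{equation}
If $\epsilon_g=1$, we write $g=(g|_0,\ldots,g|_{d-1})$. A permutation of $X$ is identified with the automorphism that changes only the first letter. We denote by $g_{(v)}$ the automorphism that acts as $g$ below $v$ and trivially elsewhere. Then
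\begin{equation}\label{eq:conj}
h\,g_{(v)}\,h^{-1}=\bigl(h|_v\;g\;h|_v^{-1}\bigr)_{(h(v))}.
\end{equation}

A group $G<\Aut(T_d)$ is \emph{self-similar} if it contains the sections of its elements. Sections and first-level permutations then define the \emph{wreath recursion} $G\to G\wr\Sym(X)$. Such a group is \emph{self-replicating} if it is transitive on $X$ and the projection $\pi_0\colon\St_G(0)\to G$, $g\mapsto g|_0$, is onto. In that case induction on the level gives
\begin{equation}\label{eq:rep}
\text{for all }g\in G\text{ and }|v|=|w|\text{ there is }h\in G\text{ with }h(v)=w,\ h|_v=g.
\end{equation}
In particular, a lifting of a self-replicating group can be conjugated to a right inverse of $\pi_0$.

We call $G$ \emph{regular branch over $K$} if it is self-replicating and $K$ is a normal subgroup of finite index with $K_{(x)}\leq K$ for all $x\in X$. A self-similar group is \emph{contracting} if there is a finite set $\mathcal N\subset G$ such that, for each $g\in G$, all sufficiently deep sections of $g$ lie in $\mathcal N$. See~\cite{Nek05} for background.

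\subsection{The unrooted tree and scale groups}

The vertices of $\wT_{d+1}$ are the symbols $\Lambda_nw$, where $n\geq0$ and $w$ is a finite word, subject to $\Lambda_nw=\Lambda_{n+1}0w$. The vertex $\Lambda_nw$ has level $|w|-n$, and its children are the $\Lambda_nwx$. The end $\omega$ is defined by the sequence $(\Lambda_n)$, and $\Lambda=\Lambda_0$.

Below each vertex hangs a copy of $T_d$. Hence sections, the projections $\pi_v$, the notation $g_{(v)}$, and formulas \eqref{eq:sec} and \eqref{eq:conj} make sense in $\Aut(\wT_{d+1})_\omega$. The shift $\tau(\Lambda_{n+1}w)=\Lambda_nw$ has trivial sections and takes $\Lambda$ to $\Lambda0$.

A \emph{scale group} is a closed vertex transitive subgroup of $\Aut(\wT_{d+1})_\omega$. For a self-replicating group $G$, let $W(G)$ be the closed subgroup of all elements whose sections lie in the closure $\overline G$; compare~\cite[Proposition~3.10]{Wil}.

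For an injective endomorphism $\sigma$ of a group $L$ we put
\[L*_\sigma=\langle L,t\mid tgt^{-1}=\sigma(g),\ g\in L\rangle.\]
This is an extension of the increasing union $\bigcup_nt^{-n}Lt^n$ by $\Z$, so it is amenable if and only if $L$ is.

\subsection{Recursive presentations}

Let $G$ be a finitely generated self-similar group, and let $\rho\colon F\to G$ be an epimorphism from a free group of finite rank, with kernel $R$. Lift the wreath recursion to a homomorphism $\psi\colon F\to F\wr\Sym(X)$. Iterating $\psi$ defines sections $w|_v\in F$ of a word $w\in F$. They satisfy \eqref{eq:sec} and $\rho(w|_v)=\rho(w)|_v$.

Call a normal subgroup $N$ of $F$ \emph{saturated} if $\psi^{-1}(N^X)\leq N$. In other words, a word that fixes $X$ and has all its first-level sections in $N$ lies in $N$. The subgroup $R$ is saturated, and so is any intersection of saturated subgroups. For saturated $N$,
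\begin{equation}\label{eq:down}
w\in R\setminus N\quad\Longrightarrow\quad w|_x\in R\setminus N\ \text{ for some }x\in X.
\end{equation}

\begin{definition}\label{def:rec}
The group $G$ has a \emph{finite recursive presentation} if, for some choice of $F$, $\rho$ and $\psi$, there is a finite set $R_0$ such that $R$ is the smallest saturated subgroup containing $R_0$.
\end{definition}

The following lemma restates a standard property of contracting groups; see~\cite[Section~2.13]{Nek05}.

\begin{lemma}\label{lem:contr}
A finitely generated self-similar group that is finitely presented or contracting has a finite recursive presentation.
\end{lemma}

\begin{proof}
The first case is immediate. In the second, choose a finite symmetric generating set $Q\supset\mathcal N$ that is closed under sections. Choose $n$ such that $(gh)|_v\in Q$ for all $g,h\in Q$ and $|v|=n$. Let $F$ be free on $Q$, with the lift $\psi$ for which sections of letters are letters. Let $N\leq R$ be the smallest saturated subgroup containing the relators of length at most $3$.

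Every word is congruent modulo $N$ to a positive word. So if $N\neq R$, there is a shortest positive word $w\in R\setminus N$, and its length is at least $4$. By \eqref{eq:down}, some $w|_v$ with $|v|=n$ lies in $R\setminus N$. This is a positive word of the same length, and its first two letters represent an element of $Q$. A relator of length $3$ then shortens it, a contradiction.
\end{proof}

\section{Actions of HNN extensions without a lifting}\label{sec:hnn}

\subsection{The embedding}

For $L=G$ and $\rho=\mathrm{id}$, the map $\theta$ below is the one used in~\cite{GS}.

\begin{lemma}\label{lem:embed}
Let $G$ be self-replicating and let $\rho\colon L\to G$ be a homomorphism whose image has finite index. Let $\sigma$ be an injective endomorphism of $L$ such that
\begin{equation}\label{eq:lift}
\rho\sigma(L)\leq\St_G(0),\qquad \pi_0\rho\sigma=\rho,\qquad\bigcap_{n\geq0}\ker(\rho\sigma^n)=\{1\}.
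\end{equation}
Then $\theta(t)=\tau$ and $\theta(g)(\Lambda_nw)=\Lambda_n\,\rho\sigma^n(g)(w)$, for $g\in L$, define an embedding $\theta\colon L*_\sigma\to W(G)$. Its image $\Gamma$ is vertex transitive, has all its sections in $G$, and has local group
\[H=\bigcup_{n\geq0}\pi_{0^n}\bigl(\St_{\rho(L)}(0^n)\bigr)\geq\rho(L).\]
If $H=G$, then $\Gamma$ is dense in $W(G)$.
\end{lemma}

\begin{proof}
The first two conditions in \eqref{eq:lift} make $\theta(g)$ well defined. The section of $\tau\theta(g)\tau^{-1}$ at $\Lambda_n$ is $\rho\sigma^{n+1}(g)$, so $\theta$ is a homomorphism. All sections of the generators lie in $G$.

Every element of $L*_\sigma$ has the form $t^{-i}gt^j$ with $i,j\geq0$, and its image shifts levels by $j-i$. If the image is trivial, then $i=j$ and $\theta(g)=1$, so $g=1$ by the third condition. Likewise, $\St_\Gamma(\Lambda)$ consists of the elements $\tau^{-n}\theta(g)\tau^n$ with $\rho(g)(0^n)=0^n$. This gives the formula for $H$.

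The number of orbits of $\rho(L)$ on $X^n$ is non-decreasing in $n$ and at most $[G:\rho(L)]$. Hence it is the same for some $n$ and $n+1$, and then the children of $0^n$ lie in one orbit. If $\rho(g)(0^{n+1})=0^nx$, then $\tau^{-n}\theta(g)\tau^{n+1}$ takes $\Lambda$ to $\Lambda x$. The orbit of $\Lambda$ therefore contains all neighbors of $\Lambda$, so $\Gamma$ is vertex transitive.

Finally, let $H=G$ and $\phi\in W(G)$. After multiplication by a power of $\tau$, we may assume that $\phi$ fixes $\Lambda_n$ for all large $n$. The group $\St_\Gamma(\Lambda_n)$ induces $G$ below $\Lambda_n$, and $\phi|_{\Lambda_n}\in\overline G$. So $\phi$ agrees with an element of $\Gamma$ on any finite set of vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:own}(i)]
Let $\rho\colon F\to G$ be the epimorphism from the free group on a generating set of $G$. Since $\pi_0$ is onto, we can define an endomorphism $\sigma$ of $F$ on the basis so that the first two conditions in \eqref{eq:lift} hold. Put $J=\bigcap_{n\geq0}\ker(\rho\sigma^n)$. As $\ker(\rho\sigma)\leq\ker\rho$, we have $\sigma^{-1}(J)=J$. Thus $\sigma$ induces an injective endomorphism of $L=F/J$, and Lemma~\ref{lem:embed} applies with $H=G$.

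The group $L$ embeds into $G^{\mathbb N}$ and maps onto $G$, so the two groups have the same laws. If $G$ is liftable, we can apply the lemma to $L=G$. Then $\theta|_G$ splits $\pi_\Lambda$.

Conversely, suppose that a homomorphism $s$ splits $\pi_\Lambda$ in a group whose sections lie in $G$. Each $s(g)$ fixes $\Lambda_1$ and $\Lambda=\Lambda_10$, so $g\mapsto s(g)|_{\Lambda_1}$ is a lifting.
\end{proof}

\subsection{Finite presentability}

\begin{proof}[Proof of Theorem~\ref{thmx:own}(ii)]
Apply Lemma~\ref{lem:embed} to the inclusion of $K$ in $G$ and to $\lambda(k)=k_{(0)}$. This identifies $K*_\lambda$ with the vertex transitive group $\Gamma=\langle K_{(\Lambda)},\tau\rangle$, whose local group contains $K$.

Now let $F,\rho,\psi,R_0$ be a finite recursive presentation of $G$. Put
\[F_K=\rho^{-1}(K),\qquad F_1=\psi^{-1}(F_K^X).\]
Both are normal of finite index in $F$, so both have finite rank. Also $F_1\leq F_K$, because $K_{(x)}\leq K$. Lift $\lambda$ to an endomorphism $\mu$ of $F_K$. Let $\Theta\colon F_K*\langle t\rangle\to\Gamma$ be the epimorphism given by $w\mapsto\rho(w)_{(\Lambda)}$ and $t\mapsto\tau$.

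For $x\in X$ choose $\delta_x\in F_K*\langle t\rangle$ with $\Theta(\delta_x)(\Lambda)=\Lambda x$. Choose $f_x\in F$ with $\rho(f_x)=(\Theta(\delta_x)|_\Lambda)^{-1}$. Define homomorphisms
\[j_x\colon F_K\to F_K*\langle t\rangle,\qquad j_x(w)=\delta_x\,(f_xwf_x^{-1})\,\delta_x^{-1},\]
where the inner conjugate is computed in $F$ and lies in $F_K$. By \eqref{eq:conj}, $\Theta j_x(w)=\rho(w)_{(\Lambda x)}$. Hence the following finitely many relations hold in $\Gamma$:
\begin{itemize}
\item[(a)] $frf^{-1}=1$, for $r\in R_0$ and $f$ in a transversal of $F_K$ in $F$;
\item[(b)] $twt^{-1}=\mu(w)$, for $w$ in a basis of $F_K$;
\item[(c)] $[j_x(w),j_y(w')]=1$, for $x\neq y$ and $w,w'$ in a basis of $F_K$;
\item[(d)] $w=\prod_{x\in X}j_x(w|_x)$, for $w$ in a basis of $F_1$.
\end{itemize}
Let $\widehat\Gamma$ be the quotient of $F_K*\langle t\rangle$ by these relations. In $\widehat\Gamma$, relations (b) and (c) hold for all $w,w'\in F_K$. By (c), both sides of (d) are homomorphisms on $F_1$, so (d) holds for all $w\in F_1$.

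Let $N$ be the largest normal subgroup of $F$ contained in the kernel of $F_K\to\widehat\Gamma$. It contains $R_0$ by (a). If $w\in\psi^{-1}(N^X)$, then $w\in F_1$ and every $j_x(w|_x)$ is trivial in $\widehat\Gamma$. So $w$ is trivial in $\widehat\Gamma$ by (d). Since $\psi^{-1}(N^X)$ is normal in $F$, it lies in $N$. Thus $N$ is saturated, and $R\leq N$.

Together with (b), this gives an epimorphism $K*_\lambda\to\widehat\Gamma$. Its composition with $\widehat\Gamma\to\Gamma$ is the isomorphism $\theta$. Hence $\Gamma\cong\widehat\Gamma$ is finitely presented.

For the converse, let $F$ be free on the states of a finite automaton generating $G$, with the natural lift $\psi$. Sections of a word are then no longer than the word. Let $N_n$ be the smallest saturated subgroup containing the relators of length at most $n$, so that $R=\bigcup_nN_n$. The subgroup $\psi^{-1}(N_n^X)\leq N_n$ is saturated and contains these relators, so it equals $N_n$.

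For large $n$ we have $\psi(\mu(w))\equiv(w,1,\ldots,1)$ modulo $N_n^X$ on a basis of $F_K$, and hence on all of $F_K$. Therefore $\mu^{-1}(N_n)=N_n$, and $F_K/N_n$ embeds into $\Gamma_n=(F_K/N_n)*_\mu$. The group $\Gamma$ is the direct limit of the finitely generated groups $\Gamma_n$ under epimorphisms. If $\Gamma$ is finitely presented, then $\Gamma_n\to\Gamma$ is injective for large $n$. This forces $N_n=R$.
\end{proof}

\begin{corollary}\label{cor:fp}
Let $G$ be regular branch over $K$ and have a finite recursive presentation. If a lifting $\sigma$ of $G$ agrees with $\lambda$ on $K$, then $G*_\sigma$ is finitely presented.
\end{corollary}

\begin{proof}
The subgroup $\bigcup_nt^{-n}Kt^n$ has index at most $[G:K]$ in $\bigcup_nt^{-n}Gt^n$, and $t$ normalizes both. So $\langle K,t\rangle\cong K*_\lambda$ has finite index in $G*_\sigma$.
\end{proof}

\section{Liftable envelopes}\label{sec:env}

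Throughout this section, $G=\langle g_1,\ldots,g_k\rangle$ is a self-similar group over an alphabet $X$ of size $d$. We regard $X$ as a subset of an alphabet $Y=\{0,\ldots,q-1\}$, and fix a letter $z\in X\setminus\{0\}$. We also fix a transitive group $S\leq\Sym(Y)$ containing $\Sym(X)$, where $\Sym(X)$ acts trivially on $Y\setminus X$. The main case is $S=\Sym(Y)$.

\subsection{Recoding the action}

We first make $G$ act on $T(Y)$ so that, on a suitable level, the sections of each element sum to zero in $G/G'$.

Write $[g]$ for the class of $g$ in $G/G'$. The map $g\mapsto\sum_{x\in X}[g|_x]$ is a homomorphism, so it factors through $G/G'$. Choose an even number $m>0$ that annihilates the torsion of $G/G'$. Then $m$ times this homomorphism factors through a free abelian group. Hence there are homomorphisms $f_1,\ldots,f_r\colon G\to\Z$ and elements $c_1,\ldots,c_r\in G$ such that
\begin{equation}\label{eq:transfer}
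m\sum_{x\in X}[g|_x]=\sum_{j=1}^rf_j(g)[c_j]\qquad\text{for all }g\in G.
\end{equation}

Choose $l$ with $d^{\,l-1}\geq m+r$, and put
\[n=2l+1,\qquad Z=0^lzX^l\subset Y^n.\]
Choose distinct words $u_1,\ldots,u_m,v_1,\ldots,v_r$ in $0^lzX^{l-1}$, and define $\iota(g)\in\Aut(T(Y))$ recursively by
\begin{equation}\label{eq:iota}
\iota(g)=\prod_{i=1}^m\Bigl((\epsilon_g)_{(u_i)}\prod_{x\in X}\iota(g|_x)_{(u_ix)}\Bigr)\cdot\prod_{j=1}^r\iota\bigl(c_j^{-f_j(g)}\bigr)_{(v_jz)}.
\end{equation}
The right side comes from a homomorphism $G\to G\wr\Sym(Y^n)$, so $\iota$ is a homomorphism. It is injective, because $\iota(g)$ acts on the rays $u_1x_1u_1x_2\ldots$ as $g$ acts on $x_1x_2\ldots$. Put $E=\iota(G)$ and $e_i=\iota(g_i)$.

\subsection{Construction of the envelope}

Choose $M\geq n$ with $q^{M-1}>k$, and distinct words $w_0,\ldots,w_k\in1Y^{M-1}$. Let
\[P=S\times\langle e_1\rangle\times\cdots\times\langle e_k\rangle.\]
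For $p=(p_0,\ldots,p_k)\in P$ define
\begin{equation}\label{eq:beta}
\alpha_p=\prod_{i=0}^k(p_i)_{(w_i)},\qquad\beta_p=(\gamma_p,\alpha_p,1,\ldots,1),\qquad\gamma_p=(\beta_p,1,\ldots,1).
\end{equation}
Thus $\beta_p$ acts as $\alpha_p$ below the vertices $0^j1$ with $j$ even and trivially elsewhere, and $\gamma_p$ does the same for odd $j$. It follows that
\[D=\langle\beta_p,\gamma_p:p\in P\rangle\cong P\times P,\]
which is finitely presented and amenable. The \emph{envelope} of $G$ is the finitely generated group
\[B=\bigl\langle\,D,\ a_{(v)}\ :\ a\in S\cup E,\ |v|\leq M\,\bigr\rangle.\]
It is self-similar by \eqref{eq:iota} and \eqref{eq:beta}.

\begin{proposition}\label{prop:branch}
The group $B$ is regular branch over a subgroup $K\geq E$. If $S=\Sym(Y)$, then $B$ has a lifting that agrees with $\lambda$ on $K$, and $\overline B$ is transitive on ordered pairs of rays with distinct first letters.
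\end{proposition}

\begin{proof}
The group $\langle S_{(v)}:|v|<j\rangle$ is transitive on $Y^j$ and has trivial sections there. So for $|v|=|v'|\leq M$ it conjugates $a_{(v)}$ to $a_{(v')}$, where $j=|v|$. Hence $B$ is generated by the union of
\[\Sigma_0=\{a_{(v)}:a\in S\cup E,\ |v|<M\}\cup\{\beta_p:p\in P\}\quad\text{and}\quad\Sigma_1=\{\alpha_p,\gamma_p:p\in P\}.\]
For $b\in\Sigma_0$ we have $b_{(0)}\in B$. The elements of $\Sigma_1$ are sections at $0$ of $S$-conjugates of the $\beta_p$. Therefore $B$ is self-replicating.

\emph{Branching over $B'$.} By \eqref{eq:conj}, $C=\{b\in B:b_{(0)}\in B\}$ is a normal subgroup of $B$. It contains $\Sigma_0$, and in particular $S$. Modulo $[C,B]$ the elements of $\Sigma_0$ are central. Each element of $\Sigma_1$ is supported below a single letter, so the supports of any two can be made disjoint by conjugating one of them by an element of $S$. Thus $B/[C,B]$ is abelian, and $B'=[C,B]$.

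Let $c\in C$ and $b\in B$, and take $h\in\St_B(0)$ with $h|_0=b$. Then $[c,b]_{(0)}=[c_{(0)},h]\in B'$. So $B'_{(0)}\leq B'$, and consequently $B'_{(v)}\leq B'$ for every $v$.

\emph{The inclusion $E\leq B'$.} For $|v|\leq M$, the class of $a_{(v)}$ in $B/B'$ depends only on $a$ and $|v|$. So \eqref{eq:iota} gives
\[\iota(g)\equiv(\epsilon_g^m)_{(u_1)}\,\iota(h)_{(u_1z)}\pmod{B'},\]
where $[h]=m\sum_x[g|_x]-\sum_jf_j(g)[c_j]=0$ by \eqref{eq:transfer}. Thus $h\in G'$. Also $\epsilon_g^m\in\Sym(X)'$, because $m$ is even. Both factors therefore lie in $B'$.

\emph{Finite index.} Put $K=\{b\in B:b_{(0^j)}\in B\text{ for all }j\geq0\}$. By \eqref{eq:conj} and \eqref{eq:rep}, $K$ is normal and $K_{(v)}\leq K$ for all $v$. Also $B'\leq K\leq C$, so $E_{(v)}\leq K$ for all $v$.

If $p_0=1$, then $\alpha_p\in K$. The identity
\[(\beta_p)_{(0^{j+2})}=(\beta_p)_{(0^j)}\,(\alpha_p)_{(0^j1)}^{-1}\]
then shows by induction that $\beta_p,\gamma_p\in K$. The remaining generators $s_{(v)},\beta_s,\gamma_s$, for $s\in S$, have finite order. So the abelian group $B/K$ is finite.

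\emph{The lifting.} Now let $S=\Sym(Y)$ and $s=(0\,1)$. The abelian group $B/C$ is generated by the images of $\alpha_{s'}$ and $\gamma_{s'}$ for $s'\in S$. Since $s$ generates $S/S'$, it is generated by the images of $\alpha_s$ and $\gamma_s$. These are involutions with disjoint supports. So some subset of $\{\alpha_s,\gamma_s\}$ gives a basis of the elementary abelian group $B/C$.

Define a homomorphism $h\colon B\to B/C\to\langle\alpha_s,\gamma_s\rangle$ by sending each basis element to the other member of the pair $\{\alpha_s,\gamma_s\}$. Put
\[\sigma(b)=(b,h(b),1,\ldots,1).\]
This is a homomorphism to $\Aut(T(Y))$. It sends $c\in C$ to $c_{(0)}\in B$, and a basis element to $\beta_s$ or $s\beta_ss$. Hence $\sigma(B)\leq B$, and $\sigma$ is the required lifting.

\emph{Transitivity.} Let $s\in S$, let $y\neq y'$ be letters, and let $v$ be a word. The element $(s_{(y)}s_{(y')}^{-1})_{(v)}$ lies in $B'\leq C$. It fixes $vy$ and permutes its children by $s$. As $S\leq C$, it follows that $C$ is transitive on every level, so $\overline C$ is transitive on rays. The last assertion follows, because $B$ contains $\Sym(Y)$ and $C_{(y)}$ for every $y\in Y$.
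\end{proof}

\subsection{A recursive presentation of the envelope}

Let $F$ be free on $g_1,\ldots,g_k$, let $R$ be the kernel of $F\to G$, and let $\psi$ be a lift of the wreath recursion of $G$. In this subsection we write $\psi_x(w)$ for the sections defined by $\psi$. Represent each $c_j$ by a fixed word in $F$.

Let $\widehat F$ be the free group on the following letters:
\begin{itemize}
\item $a_{(v)}$, for $a\in S\cup\{g_1,\ldots,g_k\}$ and $|v|\leq M$;
\item $\beta_p$ and $\gamma_p$, for $p\in S\cup\{e_1,\ldots,e_k\}\subset P$.
\end{itemize}
It maps onto $B$, with $g_i$ representing $e_i$. Denote the kernel by $\widehat R$. We identify $F$ with the subgroup generated by the letters $(g_i)_{(\emptyset)}$, so that $\widehat R\cap F=R$. Let $F_D$ be the subgroup generated by the letters $\beta_p,\gamma_p$.

We lift the wreath recursion of $B$ to $\widehat F$ by reading the defining formulas as identities between words. A letter $a_{(yv)}$ has section $a_{(v)}$ at $y$. The sections of $\beta_p$ and $\gamma_p$ are given by \eqref{eq:beta}. The section at $0$ of a basis letter $g$ of $F$ is the right side of \eqref{eq:iota}, with $\psi_x(g)$ in place of $g|_x$ and with the initial $0$ deleted from each subscript. All other first-level sections of letters are trivial.

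For $w\in F$, the sections at level $n$ are then
\begin{equation}\label{eq:leveln}
w|_{u_ix}=\psi_x(w),\qquad w|_{v_jz}=c_j^{-f_j(w)},\qquad w|_v=1\ \text{ for all other }v\in Y^n.
\end{equation}
Indeed, this holds on the basis, and both sides describe homomorphisms $F\to F\wr\Sym(Y^n)$.

Let $\Omega$ be the set of rays ending in $0^\infty$. For $i\in\Z/n\Z$, let $\Omega_i$ be the union of the sets $vZ^\infty$ with $|v|\equiv i$.

\begin{lemma}\label{lem:rays}
The sets $\Omega$ and $\Omega_i$ are pairwise disjoint and $B$-invariant. Let $w\in\widehat F$ and let $\eta$ be a ray, with prefix $\eta_j$ of length $j$. For all large $j$:
\begin{itemize}
\item $w|_{\eta_j}\in F_D$ if $\eta\in\Omega$;
\item $w|_{\eta_j}\in F$ if $\eta\in\Omega_i$ and $j\equiv i$;
\item $w|_{\eta_j}=1$ if $\eta$ lies in none of these sets.
\end{itemize}
\end{lemma}

\begin{proof}
In a concatenation of blocks from $Z$, the word $0^lz$ occurs only at the beginning of a block. Indeed, each of the last $l$ letters of a block has the nonzero letter $z$ among its $l$ predecessors. Hence the $\Omega_i$ are pairwise disjoint. They miss $\Omega$ because $z\neq0$.

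By \eqref{eq:sec} it suffices to check the other assertions on generators. If the sections along $\eta$ become trivial, only finitely many letters of $\eta$ change, and there is nothing to prove. This is the case for $s_{(v)}$ with $s\in S$. By \eqref{eq:leveln} it is also the case for $w_{(v)}$ with $w\in F$, unless $\eta\in vZ^\infty$. The set $vZ^\infty$ is invariant under $w_{(v)}$, and along its rays the sections at the levels $|v|+jn$ lie in $F$.

The letters $\beta_p$ and $\gamma_p$ fix $0^\infty$ and have sections in $F_D$ along it. Along any other ray, their deep sections and their action agree with those of the identity or of some $(\alpha_p)_{(0^j1)}$. The preceding paragraph applies to this element, since it placed no restriction on $|v|$.
\end{proof}

\begin{proposition}\label{prop:rec}
If $G$ has a finite recursive presentation, then the generators $g_i$ can be chosen so that $B$ has one too.
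\end{proposition}

\begin{proof}
Take $F,\psi,R_0$ from a finite recursive presentation of $G$. Let $N\leq\widehat R$ be the smallest saturated subgroup of $\widehat F$ that contains $R_0$ and a finite set of defining relators of $D$. Then $\widehat R\cap F_D\leq N$.

Suppose that $w\in F$ and $\psi(w)\in(N\cap F)^X$. As $N\cap F\leq R$, we have $w\in R$. So $w$ fixes $Y^n$ and all $f_j(w)$ vanish. By \eqref{eq:leveln}, all sections of $w$ at level $n$ lie in $N$. Applying saturation $n$ times gives $w\in N$. Thus $N\cap F$ is saturated with respect to $\psi$, and so $\widehat R\cap F=R\leq N$.

If there were a word $w\in\widehat R\setminus N$, then \eqref{eq:down} would give a ray along which all sections of $w$ lie in $\widehat R\setminus N$. By Lemma~\ref{lem:rays}, one of these sections lies in $F$ or in $F_D$. This is a contradiction, so $N=\widehat R$.
\end{proof}

\subsection{Amenability}

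We use the following criterion of Juschenko, Nekrashevych and de la Salle.

\begin{theorem}[{\cite[Theorem~3.1]{JNS}}]\label{thm:jns}
Let $B$ be a finitely generated group of homeomorphisms of a topological space, and let $\mathcal H$ be a groupoid of germs of homeomorphisms of that space. Call a point singular if the germ of some element of $B$ at that point is not in $\mathcal H$. Then $B$ is amenable provided that:
\begin{itemize}
\item[(1)] the group $[[\mathcal H]]$ of homeomorphisms with all germs in $\mathcal H$ is amenable;
\item[(2)] each generator of $B$ has only finitely many germs outside $\mathcal H$;
\item[(3)] the Schreier graph of the $B$-orbit of each singular point is recurrent;
\item[(4)] the group of germs of $B$ at each point is amenable.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:amen}
If $0\notin X$ and $G$ is amenable, then $B$ is amenable.
\end{proposition}

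\begin{proof}
Let $E^\sharp$ be the self-similar group generated by all sections of elements of $E$. By \eqref{eq:iota}, it is generated by the $e|_w$ with $e\in E$ and $|w|<n$. These automorphisms only replace letters of $X$ by letters of $X$. Since $0\notin X$, they preserve the positions of the zeros in every ray.

We first show that $E^\sharp$ is amenable. Partition the boundary into finitely many invariant clopen pieces according to the positions of the zeros among the first $n$ letters. If $e|_w$ has a nontrivial section at $v\in Y^n$, then $wv$ is a prefix of a ray in $Z^\infty$. The zeros of $v$ then form one cyclic run of length $l$, whose position determines $|w|$.

So for each piece there is $i\in\{0,\ldots,n-1\}$ such that the generators with $|w|\neq i$ have trivial sections at level $n$ in that piece. All generators then have sections in $E$ at level $2n-i$ in that piece. Hence $E^\sharp$ acts on each piece through a subgroup of a wreath product of $E$ with a finite permutation group. It follows that $E^\sharp$ is amenable.

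Let $\mathcal H$ be the groupoid of germs of the increasing union $\bigcup_jE^\sharp\wr\Sym(Y^j)$, acting on rays. By compactness, $[[\mathcal H]]$ equals this union, which is amenable. This is (1).

The generators $a_{(v)}$ lie in $[[\mathcal H]]$. The germs of $\beta_p$ and $\gamma_p$ lie in $\mathcal H$ at all points except possibly $0^\infty$. This gives (2), and shows that all singular points lie in the orbit of $0^\infty$, which is contained in $\Omega$.

By Lemma~\ref{lem:rays}, a finitely generated subgroup of a group of germs of $B$ is a quotient of a subgroup of $D$ or of $E$. This gives (4).

For (3), use the generators given by the letters of $\widehat F$ and their inverses. The finite sets $V_j=Y^j0^\infty$, $j>M$, exhaust $\Omega$. Each is preserved by the $s_{(v)}$ with $s\in S$ and $|v|\leq M$. It is also preserved by the generators associated with the $e_i$, since these do not move zeros.

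The remaining generators $\beta_s$ and $\gamma_s$ change only rays that begin with some $0^i1w_0$, and only at position $i+M+2$. If such a ray is moved out of $V_j$, then $i+1\leq j<i+M+2$. So it begins with $0^{j-M-1}$, which leaves at most $q^{M+1}$ possibilities, and its image lies in $V_{j+M+1}$.

The edge boundaries of the $V_j$, for $j$ a positive multiple of $M+1$, are therefore pairwise disjoint and of bounded size. The Nash-Williams criterion~\cite[Corollary~2.20]{Woe} gives recurrence, and Theorem~\ref{thm:jns} applies.
\end{proof}

\subsection{Proofs of the embedding results}

\begin{proof}[Proof of Theorem~\ref{thmx:main}]
Take $X=\{q-d,\ldots,q-1\}$ and $S=\Sym(Y)$. Proposition~\ref{prop:branch} provides $B\geq E\cong G$ and $\sigma$. Lemma~\ref{lem:embed}, with $L=B$, embeds $\widetilde B$ as a dense vertex transitive subgroup of $W(B)$. The map $\theta|_B$ splits $\pi_\Lambda$.

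The geodesics from $\omega$ to two distinct points of the punctured boundary diverge at a vertex, which we can move to $\Lambda$. The two points then become rays with distinct first letters. The stabilizer of $\Lambda$ in $W(B)$ is compact, so it induces all of $\overline B$ below $\Lambda$. Proposition~\ref{prop:branch} now gives 2-transitivity, which proves (i).

Part (ii) follows from Lemma~\ref{lem:contr}, Proposition~\ref{prop:rec} and Corollary~\ref{cor:fp}. If $q>d$, then $0\notin X$, so (iii) follows from Proposition~\ref{prop:amen} and the inclusion $E\leq\widetilde B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corx:amen}]
Let $Y$ be the second level of $T_d$, with the word $00$ playing the role of the letter $0$. Let $S$ be the group induced on $Y$ by $\Aut(T_d)$. Identify $X$ with the set of words $1x$. Then $S$ is transitive, $\Sym(X)\leq S$, and $0\notin X$.

By Lemma~\ref{lem:contr} and Propositions~\ref{prop:branch}, \ref{prop:rec} and~\ref{prop:amen}, the envelope is amenable, has a finite recursive presentation, and is regular branch over a subgroup $K\geq E$. By Theorem~\ref{thmx:own}(ii), $K*_\lambda$ is a finitely presented amenable group acting faithfully and vertex transitively on $\wT_{d^2+1}$.

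Identify the vertices of that tree with the vertices of even level in $\wT_{d+1}$. Every section of an element of $K*_\lambda$ permutes $Y$ by an element of $S$, so the action extends to $\wT_{d+1}$. The orbits are the vertices of even level and the vertices of odd level.
\end{proof}

\begin{question}
Does Theorem~\ref{thmx:main}(iii) hold for $q=d$ with a suitable choice of $B$?
\end{question}

\subsection{Connection to earlier embedding theorems}

Bartholdi's theorem~\cite[Theorem~2.5]{Bar02} states that $G*_\sigma$ is finitely presented when $G$ is contracting and weakly branch over $K$, the map $\lambda$ extends to a lifting $\sigma$, and both $G/K$ and $K/K^X$ are finitely presented. It therefore covers Corollary~\ref{cor:fp} for contracting groups, as well as some weakly branch groups that Theorem~\ref{thmx:own}(ii) does not reach. Theorem~\ref{thmx:own}(ii) needs no lifting and no contraction. The latter point matters because an envelope need not be contracting. Our proof is modeled on the $L$-presentations in~\cite{Bar03} and on the finite presentations of R\"over-Nekrashevych groups in~\cite{Nek18}.

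Repeating the alphabet to control an abelianization is an idea of Zaremsky~\cite{Zar}. He and Belk and Matucci~\cite{BM} embed finitely presented and contracting self-similar groups, respectively, into finitely presented simple groups. Those overgroups contain free subgroups and cannot act faithfully on a locally finite tree with a fixed end. In \eqref{eq:iota} we add to the repetition the correction terms $c_j$ and the marker $0^lz$, which allows us to keep the degree $d$.

Adjoining directed automorphisms such as $\beta_p$ is a standard way to produce branch groups. Kionke and Schesler~\cite{KS} embed every finitely generated residually finite group into a finitely generated branch group while preserving amenability. For our purposes the overgroup must also be self-similar and regular branch, with a finite recursive presentation.

\section{Examples of liftable and non-liftable groups}\label{sec:ex}

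The three propositions of this section prove Theorem~\ref{thmx:ex}.

\subsection{A non-liftable group on the binary tree}

Let $a$ be the transposition of $X=\{0,1\}$, and define $u$ by $u(0w)=1u(w)$ and $u(1w)=0a(w)$. Then $a$, $u$ and the identity are the states of an automaton.

\begin{proposition}
The group $G=\langle a,u\rangle$ is self-replicating and not liftable.
\end{proposition}

\begin{proof}
The subgroup $\St_G(0)$ is generated by $ua=(a,u)$ and $au=(u,a)$, so $G$ is self-replicating.

Let $\Omega$ be the set of rays ending in $0^\infty$. We have $u(0^\infty)=1^\infty$ and $u(0^j1\eta)=1^j0a(\eta)$. Hence $u\Omega=\Omega\cup\{1^\infty\}$, while $a\Omega=\Omega$. So
\[\chi(g)=|g\Omega\setminus\Omega|-|\Omega\setminus g\Omega|\]
is a homomorphism $G\to\Z$ with $\chi(u)=1$ and $\chi(a)=0$.

Any $g\in\St_G(0)$ has the form $(w(a,u),w(u,a))$ for a word $w$ in two variables. Let $i$ and $j$ be the exponent sums of these variables, and suppose that $g|_0=a$. Applying $\chi$ gives $j=0$, and the action on $X$ shows that $i+j$ is odd. Then $\chi(g|_1)=i\neq0$, so $g$ has infinite order. Thus no lifting can be defined on the involution $a$.
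\end{proof}

\subsection{A non-liftable regular branch group}

Let $X=\Z/4\Z\times\Z/2\Z$, with generators $a=(1,0)$ and $s=(0,1)$, and identify each element of $X$ with the corresponding translation. Let $b$ fix the first level and have sections
\[b|_0=b,\qquad b|_a=a,\qquad b|_{a+s}=s,\]
with all other first-level sections trivial. Then $b$ has order $4$. The group $G=\langle a,s,b\rangle$ is generated by a bounded automaton, so it is contracting and amenable~\cite{Nek05,BKN}.

\begin{proposition}
The group $G$ is regular branch over $G'$ and is not liftable. Nevertheless, $W(G)$ has a dense finitely presented amenable subgroup with local group $G$.
\end{proposition}

\begin{proof}
The subgroup $\St_G(0)$ is generated by the conjugates $b_x=xbx^{-1}$, $x\in X$. The element $b_x$ has sections $b,a,s$ at $x,\ x+a,\ x+a+s$. So $b_0$, $b_{-a}$ and $b_{-a-s}$ have sections $b$, $a$ and $s$ at $0$, and $G$ is self-replicating.

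Comparing supports gives $[b_0,b_{-a}]=[b,a]_{(0)}$ and $[b_0,b_{-a-s}]=[b,s]_{(0)}$. Hence $G'_{(0)}\leq G'$, and $G/G'$ is finite because the generators have finite order. Since $b_s|_0=1$, the elements $b_xb_s^{-1}\in G'$ show that $\pi_0(\St_{G'}(0))=G$. By Theorem~\ref{thmx:own}(ii) and Lemma~\ref{lem:embed}, $G'*_\lambda$ is the required subgroup of $W(G)$.

Along a ray $\eta$, the sections of $g\in G$ are eventually constant, equal to some power $b^{\kappa(g,\eta)}$. This power is trivial for all but finitely many $\eta$. Both facts are clear for the generators and pass to products by \eqref{eq:sec}. So $\chi(g)=\sum_\eta\kappa(g,\eta)$ is a homomorphism to $\Z/4\Z$ with $\chi(b)=1$ and $\chi(a)=\chi(s)=0$.

Write $g\in\St_G(0)$ as a word in the $b_x$ with exponent sums $n_x$. Then $\chi(g|_x)=n_x$, and $g|_0$ acts on $X$ as the translation by $n_{-a}\,a+n_{-a-s}\,s$. If $g|_0=s$, then $n_{-a-s}$ is odd, so $g^2\neq1$. Thus the involution $s$ cannot be lifted.
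\end{proof}

\subsection{The Gupta-Sidki 3-group}

Up to a cyclic relabelling of $X=\Z/3\Z$, the Gupta-Sidki 3-group~\cite{GuS} is $G=\langle a,b\rangle$, where $a$ is the permutation $x\mapsto x+1$ and $b=(b,a,a^{-1})$. The criteria in~\cite{GS,MS} do not apply to it, since its defining vector $(1,-1)$ has no zero entry.

\begin{proposition}
The substitution $a\mapsto a^{-1}ba$, $b\mapsto(ba)^3$ defines a lifting of $G$.
\end{proposition}

\begin{proof}
Let $\nu$ be the tree automorphism that replaces every letter $x$ by $-x$. Then $\nu a\nu=a^{-1}$ and $\nu b\nu=(\nu b\nu,a,a^{-1})$, whence $\nu b\nu=b$. Since $G/G'\cong(\Z/3\Z)^2$ by~\cite[Theorem~2.1]{FZ}, there is a homomorphism $h\colon G\to\langle b\rangle$ with $h(a)=h(b)=b$. So
\[\sigma(g)=\bigl(g,\ a\nu g\nu a^{-1},\ h(g)\bigr)\]
is a homomorphism $G\to\Aut(T_3)$ with $\pi_0\sigma=\mathrm{id}$.

We have $aba^{-1}=(a^{-1},b,a)$ and $a^{-1}ba=(a,a^{-1},b)$. Therefore
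\[\sigma(a)=a^{-1}ba,\qquad\sigma(b)=(b,aba^{-1},b)=b\cdot aba^{-1}\cdot a^{-1}ba=(ba)^3.\]
Both elements lie in $G$, so $\sigma$ is a lifting.
\end{proof}

\end{document}
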